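\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Periods and Entropy for Random Interval Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Continuous interval maps driven by an arbitrary ergodic automorphism are studied. It is shown that such a random map has zero entropy if and only if the period of every random periodic orbit is a power of $2$, if and only if every ergodic measure is built from the base by two-point extensions. The possible sets of periods are determined over every aperiodic base; the forcing relation is not Sharkovsky's. Positive entropy is approximated by horseshoes, which carry all ergodic extensions of smaller relative entropy of a finite extension of the base.

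As an application, a triangular map of a cube of any dimension has positive topological entropy if and only if some ergodic measure has the cycle of length three as a factor.
\end{abstract}
\maketitle

\section{Introduction}

For a continuous map of the interval, the border between order and chaos is known exactly. Sharkovsky's theorem \cite{Sh} lists the possible sets of periods. By the work of Bowen and Franks \cite{BF} and Misiurewicz \cite{Mi}, the entropy is positive precisely when some period is not a power of $2$. At zero entropy, every infinite $\omega$-limit set lies in nested cycles of intervals of periods $2^k$. From this structure Li \cite{Li} derived further criteria: the entropy is positive if and only if there is a scrambled triple, if and only if proximality is not transitive. He also identified the sequence entropy pairs of zero entropy maps.

\medskip

We ask what remains of this theory when the map changes at each step in a stationary way. This setting includes independent random compositions, quasiperiodically forced maps and triangular maps. The familiar statements fail at once. If a fair coin chooses between $x^2$ and $\sqrt x$, the $n$-th composition is $x^{2^{S_n}}$, where $S_n$ is a simple random walk. The entropy is zero, but any three interior points form a scrambled triple, and each is proximal to both $0$ and $1$. Ochs and Oseledets \cite{OO} found random interval maps with no random fixed point. Kolyada \cite{Ko} found a triangular map of the square with positive entropy whose periods are all powers of $2$, and Sharkovsky's classification program showed that most of the classical equivalences are lost for such maps (see \cite{Kor, Do}). We show that the link between periods, entropy and period doubling nevertheless survives, with no hypothesis beyond continuity, once periodic orbits are understood measurably.

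\medskip

Let $I=[0,1]$, and let $\theta$ be an ergodic automorphism of a standard probability space $(\Omega,\PP)$, called the {\em base}. The base is either finite or aperiodic. A {\em random interval map} is a measurable map $f:\Omega\to C(I,I)$. Put
$$f_\om^n=f_{\theta^{n-1}\om}\circ\cdots\circ f_\om,\qquad F(\om,x)=(\theta\om,f_\om(x)).$$
An {\em ergodic measure} of $f$ is an ergodic $F$-invariant probability $\mu$ with marginal $\PP$. Its conditional measures on $I$ satisfy $(f_\om)_*\mu_\om=\mu_{\theta\om}$. We call $\mu$ a {\em periodic orbit of period $n$} if almost every $\mu_\om$ is uniform on $n$ points. This is the same as an invariant measurable family of $n$-point sets containing no smaller one. The set of periods is denoted by $\Per(f)$. The {\em entropy} of $f$ is
$$h(f)=\lim_{\gamma\to0}\limsup_{n\to\infty}\frac1n\int\log s_n(\om,\gamma)\,d\PP,$$
where $s_n(\om,\gamma)$ is the largest size of a $\gamma$-separated set for the metric $\max_{i<n}|f^i_\om(x)-f^i_\om(y)|$. If $\Omega$ is a point, these are the usual notions.

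We call $\mu$ {\em dyadic} if it is isomorphic over $\Omega$ to the last term, or the inverse limit, of a chain $\Omega=\Omega_0\leftarrow\Omega_1\leftarrow\cdots$ of two-point extensions. We call it {\em null} if its maximal pattern entropy relative to $\Omega$ vanishes (Definition \ref{def-null}).

\begin{thm}\label{A}
For every random interval map $f$, the following are equivalent:
\begin{enumerate}
\item $h(f)=0$;
\item every element of $\Per(f)$ is a power of $2$;
\item every ergodic measure is dyadic;
\item every ergodic measure is null.
\end{enumerate}
\end{thm}

\begin{thm}\label{B}
Fix an aperiodic base. A set $S\subset\N$ equals $\Per(f)$ for some random interval map $f$ over this base if and only if $S\neq\emptyset$ and, for all $j\ge0$,
\begin{enumerate}
\item[(a)] if $2^jm\in S$ for some odd $m>1$, then $2^j\N\subset S$;
\item[(b)] if $2^{j+2}\in S$, then $2^{j+1}\in S$ or $2^j\in S$.
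\end{enumerate}
If $\theta$ is a homeomorphism of a compact metric space and $\theta^2$ is ergodic, for instance an irrational rotation, then every such $S$ is realized with $F$ continuous.
\end{thm}

Thus period $5$ forces period $3$, while a power of $2$ forces no other single period.

\begin{thm}\label{C}
Let the base be aperiodic and $0\le t<h(f)$. There is a finite ergodic extension $\Omega'$ of $\Omega$ with the following property. Every ergodic automorphism which extends $\Omega'$ and has entropy at most $t$ relative to $\Omega$ is isomorphic over $\Omega$ to the natural extension of an ergodic measure of $f$.
\end{thm}

A continuous map $T:I^n\to I^n$ is {\em triangular} if its $j$-th coordinate depends only on $x_1,\dots,x_j$ for each $j$.

\begin{thm}\label{D}
For a triangular map $T$ of $I^n$, the following are equivalent:
\begin{enumerate}
\item $h_{top}(T)=0$;
\item every ergodic measure of $T$ is obtained from the one-point system by $n$ successive dyadic extensions;
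\item no ergodic measure of $T$ has the eigenvalue $e^{2\pi i/3}$.
\end{enumerate}
Moreover, every $t\in[0,h_{top}(T))$ is the entropy of an ergodic measure.
\end{thm}

The closest earlier work is that of Kl\"unger \cite{Kl}. He introduced random periodic orbits and proved a Sharkovsky-type theorem whose hypothesis is a more rigid object, a ``random periodic cycle''. Fabbri, J\"ager, Johnson and Keller \cite{FJJK} obtained Sharkovsky's ordering for periodic strips of minimally forced maps, and Alsed\`a, Ma\~nosas and Morales \cite{AMM} studied the forcing and entropy of strip patterns. Other versions concern a base with no dynamics \cite{An} or small random perturbations \cite{AM}. In the present paper the permutation of an orbit may depend on $\om$ in any way, and this freedom is what allows the periods to detect entropy. For general random systems, positive entropy gives weak horseshoes \cite{HL}, which do not produce periodic orbits. For random circle maps, a nondegenerate rotation interval gives positive entropy \cite{LLR}.

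\medskip

The classical arguments start from a fixed point, which is not available here. We use instead that the measure of an interval cannot decrease under iteration, and that an interval of measure greater than $1/2$ always contains the median.

In section 2 we collect facts from ergodic theory. In section 3 we show that an ergodic measure either splits into two halves or has many intervals that spread over it. In section 4 we build horseshoes and prove Theorem \ref{A}. Section 5 contains the proof of Theorem \ref{B}, and section 6 the proofs of Theorems \ref{C} and \ref{D}. In section 7 the equivalence of zero entropy and nullness is extended to random maps of graphs.

\section{Preliminaries}

Measures are completed, and null sets are discarded without comment. A set defined by the existence of finitely many points or intervals with a Borel property is analytic, hence measurable, and the witnesses can be chosen measurably by the Jankov--von Neumann theorem. We often use that a measurable function which is monotone along the orbits of an ergodic system is constant almost everywhere.

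An {\em extension} of $\Omega$ means an ergodic automorphism $(Y,\nu,T)$ with a factor map onto $\Omega$. It is a {\em $d$-point extension} if almost every fibre has $d$ points. A random map over $\Omega$ is also regarded as a random map over any extension.

Let $(Y,\nu,T)$ be an ergodic system, invertible or not, with factor $\Omega$ and conditional measures $\nu_\om$. For a finite partition $\xi$, Kingman's theorem shows that the relative entropy $h(\xi\,|\,\Omega)$ satisfies
\begin{equation}\label{king}
h(\xi\,|\,\Omega)=\lim_{n\to\infty}\frac1nH_{\nu_\om}\Big(\bigvee_{i=0}^{n-1}T^{-i}\xi\Big)\quad\text{for almost every }\om .
\end{equation}
Put $h(Y|\,\Omega)=\sup_\xi h(\xi\,|\,\Omega)$. This number does not change if $Y$ is replaced by its natural extension, or $\Omega$ by an intermediate finite extension. For an ergodic measure $\mu$ of a random map we denote it by $h_\mu$. If $\PP(A)>0$ and $Y_A$ is the preimage of $A$, the induced systems satisfy Abramov's bound
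\begin{equation}\label{abr}
h(Y_A|\,A)\le h(Y|\,\Omega)/\PP(A).
\end{equation}
Indeed, the return times are constant on fibres, so this follows from \eqref{king} and Kac's formula.

Besides Rokhlin's lemma, we need three known results.

\begin{thm}[\cite{Bo}, see also \cite{KL}]\label{vp}
For a random continuous map $f$ of a compact metric space, $h(f)$ is the supremum of $h_\mu$ over the ergodic measures.
\end{thm}

\begin{thm}[\cite{KW}]\label{gen}
If $Y$ is an aperiodic extension of $\Omega$ and $h(Y|\,\Omega)<\log k$, then there is a partition of $Y$ into $k$ sets whose translates, together with $\Omega$, generate the $\sigma$-algebra of $Y$.
\end{thm}

\begin{thm}[\cite{Zi}]\label{zim}
Every aperiodic ergodic automorphism has an ergodic skew product extension by $\Z/m\Z$, for every $m\ge1$.
\end{thm}

The next notion is the relative, measure-theoretic form of zero maximal pattern entropy \cite{HY}.

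\begin{defn}\label{def-null}
A system $(Y,\nu,T)$ over $\Omega$ is {\em null} if for every finite partition $\zeta$,
$$\sup_{0\le t_1<\dots<t_n}H\Big(\bigvee_{i=1}^nT^{-t_i}\zeta\,\Big|\,\Omega\Big)=o(n).$$
\end{defn}

\begin{lem}\label{nullcrit}
Let an increasing sequence of finite partitions generate $Y$ together with $\Omega$. Suppose that for each $\xi$ in the sequence and each $\eps>0$ there is a finite partition $\eta$ with $H(T^{-t}\xi\,|\,\eta\vee\Omega)<\eps$ for all $t\ge0$. Then $Y$ is null. In particular, finite extensions and their inverse limits are null.
\end{lem}
\begin{proof}
Given $\zeta$, choose $\xi$ with $H(\zeta\,|\,\xi\vee\Omega)<\eps$, and then $\eta$. The supremum above is at most $H(\eta)+2n\eps$. For the last assertion, let $\eta=\xi$ number the points in the fibres of a finite stage.
\end{proof}

\section{The structure of ergodic measures}

In this section $\mu$ is an ergodic measure of a random interval map $f$. The function $\mu_\om(\{x\})$ does not decrease along orbits. Hence either $\mu$ is a periodic orbit, or almost every $\mu_\om$ is non-atomic.

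We call $\mu_\om(J)$ the {\em mass} of an interval $J$ in the fibre over $\om$. By invariance, the masses of the successive images of $J$ do not decrease. Put
$$m_\om(J)=\lim_{n\to\infty}\mu_{\theta^n\om}(f^n_\om J),$$
and call $J$ {\em full} at $\om$ if $m_\om(J)=1$. For $0<\eps<1/2$ define the {\em core}
$$K^\eps_\om=\{x:\ \mu_\om[0,x]\ge\eps\ \text{ and }\ \mu_\om[x,1]\ge\eps\}.$$
It is a compact interval of mass at least $1-2\eps$. An interval that misses $x$ misses $[0,x]$ or $[x,1]$. Therefore
\begin{equation}\label{core}
\mu_\om(J)>1-\eps\quad\Longrightarrow\quad J\supset K^\eps_\om .
\end{equation}

\begin{lem}\label{major}
For almost every $\om$, every interval of mass greater than $1/2$ is full.
\end{lem}
\begin{proof}
By ergodicity, for almost every $\om$ and every rational $\eps<1/2$, $\mu_\om$-almost every $x$ satisfies $f^n_\om(x)\in K^\eps_{\theta^n\om}$ for some $n$. Given $J$, choose such an $\eps$ with $\mu_\om(J)>1-\eps$. By \eqref{core}, $f^n_\om J\supset K^\eps_{\theta^n\om}$ for all $n$. So the increasing sets $(f^n_\om)^{-1}(f^n_\om J)$ cover $\mu_\om$-almost every point. Their measures are $\mu_{\theta^n\om}(f^n_\om J)$.
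\end{proof}

Suppose that $\mu_\om$ is non-atomic, or that $\mu$ is a periodic orbit whose period is divisible by $d$. Cut $I$ into $d$ consecutive disjoint intervals of mass $1/d$. The normalized restrictions $\mu_{\om,1},\dots,\mu_{\om,d}$ of $\mu_\om$ to these intervals are called its {\em blocks}.

\begin{defn}
The measure $\mu$ is {\em $d$-decomposable} if the blocks are defined and there are permutations $\pi_\om$ with $(f_\om)_*\mu_{\om,i}=\mu_{\theta\om,\pi_\om(i)}$ almost surely.
\end{defn}

In this case let $\Omega^{(d)}=\Omega\times\{1,\dots,d\}$, with the map $(\om,i)\mapsto(\theta\om,\pi_\om(i))$. The blocks are the conditional measures of an invariant measure $\mu^{(d)}$ of $f$ over $\Omega^{(d)}$. Forgetting $i$ is an isomorphism of $\mu^{(d)}$ with $\mu$, so $\mu^{(d)}$ and $\Omega^{(d)}$ are ergodic. If $\mu^{(d)}$ is $2$-decomposable, then $\mu$ is $2d$-decomposable. By \eqref{core}, the cores of different blocks over the same $\om$ are disjoint.

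A nondegenerate compact interval is {\em inner} if it lies in some core. Intervals are {\em non-overlapping} if their interiors are disjoint. The following dichotomy plays the role of the ``no division'' theorem of Li, Misiurewicz, Pianigiani and Yorke \cite{LMPY}.

\begin{prop}\label{dich}
Suppose that $\mu$ is not a periodic orbit of period $1$. Then $\mu$ is $2$-decomposable, or for almost every $\om$ there are arbitrarily many non-overlapping full inner intervals.
\end{prop}
\begin{proof}
Let $N(\om)$ be the supremum of the sizes of finite families of non-overlapping full inner intervals at $\om$. If $f^n_\om J$ contains such a family, where $J$ is inner, then so does $J$. Indeed, for each member take a minimal compact subinterval of $J$ mapped onto it; its interior is mapped into the interior of that member.

By \eqref{core}, $f_\om K^{\eps/3}_\om\supset K^\eps_{\theta\om}$. Hence $N(\om)\ge N(\theta\om)$, and $N$ is constant. Suppose that $2\le N<\infty$. For some $\eps$, on a set $B$ of positive measure, $K^\eps_\om$ contains a family of size $N$. For $\om\in B$ and a large return time $n$ to $B$, the $n$-th image of each member contains $K^\eps_{\theta^n\om}$. This gives $N\ge N^2$, which is absurd. It remains to prove that $N\le1$ implies $2$-decomposability.

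If $\mu_\om$ were uniform on $x_1<\dots<x_{2k-1}$ with $k\ge2$, then $[x_1,x_k]$ and $[x_k,x_{2k-1}]$ would both be full by Lemma \ref{major}. So $\mu_\om$ has two blocks. Let $L$ and $R$ be the convex hulls of their supports.

{\bf Claim}: $f_\om L$ and $f_\om R$ have mass exactly $1/2$.

{\bf Proof of the Claim}. By symmetry, suppose that $f_\om L$ has mass greater than $1/2$.

Case 1. $\mu_\om$ is uniform on $x_1<\dots<x_{2k}$. Then $L=[x_1,x_k]$ is nondegenerate, and both $L$ and $[x_k,x_{2k}]$ are full by Lemma \ref{major}.

Case 2. $\mu_\om$ is non-atomic. Then some $[a,b]$ in the interior of $L$ has an image of mass greater than $1/2$. Since $\mu_\om[b,1]>1/2$, there is $c<\max\supp\mu_\om$ with $\mu_\om[b,c]>1/2$. Both $[a,b]$ and $[b,c]$ are inner and full.

Each case contradicts $N\le1$, which proves the Claim.

The image of $\mu_\om|_L$ has total mass $1/2$, is carried by $f_\om L$, and is dominated by $\mu_{\theta\om}$. By the Claim it equals the restriction of $\mu_{\theta\om}$ to $f_\om L$. The same holds for $R$. These two restrictions to intervals add up to $\mu_{\theta\om}$, so after normalization they are its two blocks.
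\end{proof}

\section{Horseshoes and zero entropy maps}

\subsection{Horseshoes}
In this subsection the base is aperiodic. Let $\Omega'$ be a $d$-point extension of $\Omega$, let $A\subset\Omega$ have positive measure, and let $A'$ be its preimage in $\Omega'$. Write $r(\om)$ for the first return time to $A$ and $R$ for the first return map of $A'$. For $\om'\in A'$ over $\om$, put $g_{\om'}=f^{r(\om)}_\om$.

\begin{defn}
Let $k\ge2$. A {\em $k$-horseshoe of period $d$} consists of such $\Omega'$ and $A$, together with measurable functions
$$a\le u_1<v_1\le u_2<v_2\le\dots\le u_k<v_k\le b$$
from $A'$ to $I$, such that
\begin{enumerate}
\item the $d$ intervals $[a(\om'),b(\om')]$ over each $\om\in A$ are pairwise disjoint;
\item $g_{\om'}(u_i(\om'))=a(R\om')$ and $g_{\om'}(v_i(\om'))=b(R\om')$ for all $i$.
\end{enumerate}
\end{defn}

Condition (2) forces $v_i\neq u_{i+1}$, so the intervals $[u_i,v_i]$ are pairwise disjoint.

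\begin{lem}\label{build}
Let $\mu$ be $d$-decomposable, $0<\eps<1/2$, $k\ge2$ and $\ell\ge1$. Masses and cores refer to $\mu^{(d)}$. Let $G\subset\Omega$ be such that, for every $\om'\in\Omega^{(d)}$ over $G$, the core $K^\eps_{\om'}$ contains $2k$ non-overlapping nondegenerate compact intervals whose $\ell$-th images have mass greater than $1-\eps$. Then for $0<\gamma<\PP(G)$ there is a $k$-horseshoe of period $d$ with $\PP(A)\ge(\PP(G)-\gamma)/\ell$.
\end{lem}
\begin{proof}
Take a Rokhlin tower in $\Omega$ of height $\ell$ and measure greater than $1-\gamma$. One of its levels meets $G$ in a set $A$ of the required measure, and the return times to $A$ are at least $\ell$. On $A'$ put $[a,b]=K^\eps$, and list the given intervals from left to right as $J_1,\dots,J_{2k}$. By \eqref{core}, each $g_{\om'}J_i$ contains $[a(R\om'),b(R\om')]$. Choose $u_i\in J_{2i-1}$ and $v_i\in J_{2i}$ satisfying (2).
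\end{proof}

We say that $f$ {\em realizes} an extension $Y$ of $\Omega$ if $Y$ is isomorphic over $\Omega$ to the natural extension of an ergodic measure of $f$.

\begin{prop}\label{embed}
If $f$ has a $k$-horseshoe with data $\Omega'$ and $A$, then $f$ realizes every extension $(Y,\nu,T)$ of $\Omega'$ with $h(Y|\,\Omega)<\PP(A)\log k$.
\end{prop}
\begin{proof}
For $\om'\in A'$ and $z\in[a(R\om'),b(R\om')]$, let $\tau_{\om',i}(z)$ be the least point of $[u_i(\om'),v_i(\om')]$ that $g_{\om'}$ maps to $z$. By the intermediate value theorem, $\tau_{\om',i}$ is well defined and increasing. For a sequence $s=(s_0,s_1,\dots)$ in $\{1,\dots,k\}$, put
$$p(\om',s)=\lim_{n\to\infty}\tau_{\om',s_0}\circ\tau_{R\om',s_1}\circ\dots\circ\tau_{R^{n-1}\om',s_{n-1}}\big(a(R^n\om')\big).$$
The limit exists because the sequence is non-decreasing. It is measurable and lies in $[u_{s_0}(\om'),v_{s_0}(\om')]$. Continuity of $g_{\om'}$ gives
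\begin{equation}\label{equiv}
g_{\om'}\big(p(\om',s)\big)=p\big(R\om',(s_1,s_2,\dots)\big).
\end{equation}

Let $T_A$ be the map induced on the preimage $Y_A$ of $A$, and write $\om(y)$, $\om'(y)$ for the projections of $y$. By \eqref{abr} and Theorem \ref{gen}, there is $c:Y_A\to\{1,\dots,k\}$ such that $\om'(y)$ and $(c(T_A^ny))_{n\in\Z}$ determine $y$. Define $x:Y\to I$ by
$$x(T^iy)=f^i_{\om(y)}\Big(p\big(\om'(y),(c(T_A^ny))_{n\ge0}\big)\Big),\qquad y\in Y_A,\quad 0\le i<r(\om(y)).$$
By \eqref{equiv}, the map $\Phi(y)=(\om(y),x(y))$ satisfies $\Phi\circ T=F\circ\Phi$. Thus $\Phi_*\nu$ is an ergodic measure of $f$.

The point $\om(y)$ determines the times at which $y$ visits $Y_A$. At each such time, $\Phi$ determines $\om'$ by condition (1), and then determines $c$ because the intervals $[u_i,v_i]$ are disjoint. Hence $y\mapsto(\Phi(T^ny))_{n\in\Z}$ is injective, and it is the required isomorphism.
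\end{proof}

\begin{cor}\label{allper}
If $f$ has a horseshoe of period $d$, then $h(f)>0$ and $d\N\subset\Per(f)$.
\end{cor}
\begin{proof}
The product of $\Omega'$ with a Bernoulli shift of small positive entropy is realized, so $h(f)>0$. By Theorem \ref{zim}, $\Omega'$ has an $m$-point extension $Y$. It is realized by a measure $\mu$ whose conditional measures are finitely supported. So $\mu$ is a periodic orbit. A periodic orbit is its own natural extension, hence the period is $dm$.
\end{proof}

\begin{prop}\label{step}
Let $\mu$ be $2^j$-decomposable and not a periodic orbit of period $2^j$. Then $\mu$ is $2^{j+1}$-decomposable, or $f$ has a horseshoe of period $2^j$.
\end{prop}
\begin{proof}
Apply Proposition \ref{dich} to $\mu^{(2^j)}$. In the second alternative, almost every $\om$ satisfies the hypothesis of Lemma \ref{build} with $k=2$, for some rational $\eps$ and some $\ell$. One pair $(\eps,\ell)$ serves on a set $G$ of positive measure.
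\end{proof}

\subsection{Zero entropy}

\begin{proof}[Proof of Theorem \ref{A}]
(3)$\Rightarrow$(2) is clear, (3)$\Rightarrow$(4) is Lemma \ref{nullcrit}, and (4)$\Rightarrow$(1) follows from Theorem \ref{vp}.

Let the base be aperiodic and assume (1) or (2). By Corollary \ref{allper} there is no horseshoe. Every ergodic measure $\mu$ is $1$-decomposable, so Proposition \ref{step} leaves two cases.

Case 1. $\mu$ is a periodic orbit of period $2^k$ and is $2^j$-decomposable for all $j\le k$. Then $\mu$ is isomorphic to the last term of $\Omega\leftarrow\Omega^{(2)}\leftarrow\dots\leftarrow\Omega^{(2^k)}$.

Case 2. $\mu$ is $2^j$-decomposable for all $j$. The blocks containing $x$ determine $\mu_\om[0,x]$, and hence determine $\mu_\om$-almost every $x$. So $\mu$ is isomorphic to the inverse limit of the $\Omega^{(2^j)}$.

This proves (3) for an aperiodic base.

Now let $\Omega$ have $q$ points. Then $\Per(f)$ is the set of periods of the interval map $f^q_\om$, and $qh(f)$ is its entropy. So (1)$\Leftrightarrow$(2) is the classical theorem \cite{BF, Mi}. For (1)$\Rightarrow$(3), multiply both $\Omega$ and $\mu$ by a Bernoulli shift. This preserves ergodicity, the entropy $h(f)$ and the conditional measures $\mu_\om$, and it makes the base aperiodic. Hence $\mu$ again falls under Case 1 or Case 2.
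\end{proof}

\section{Sets of periods}

\subsection{Forcing}
The following lemma replaces the fixed point theorem. It holds over any base.

\begin{lem}\label{onetwo}
Let $H_\om$ be a measurable family of nonempty compact intervals with $f_\om H_\om\supset H_{\theta\om}$. Then $H$ carries a periodic orbit of period $1$ or $2$. In particular, $\Per(f)$ always contains $1$ or $2$.
\end{lem}
\begin{proof}
Let $\mathcal J$ be the class of measurable families of nonempty compact intervals $J_\om\subset H_\om$ with $f_\om J_\om\supset J_{\theta\om}$. It is closed under decreasing countable intersections. Choose $H=J^0\supset J^1\supset\cdots$ in $\mathcal J$ so that the mean length of $J^n$ is within $1/n$ of the infimum over the members contained in $J^{n-1}$. Then $J=\bigcap_n J^n$ is minimal in $\mathcal J$, up to null sets.

Choose measurably a preimage in $J_\om$ of each endpoint of $J_{\theta\om}$, and let $J'_\om$ be the convex hull of these one or two points. Since $f_\om J'_\om\supset J_{\theta\om}\supset J'_{\theta\om}$, minimality gives $J'=J$. So $f_\om$ maps the endpoints of $J_\om$ bijectively onto those of $J_{\theta\om}$. An ergodic component of the uniform measure on the endpoints is the required orbit.

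For the last assertion take $H_\om=\bigcap_nf^n_{\theta^{-n}\om}(I)$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{B}]
By Lemma \ref{onetwo}, $\Per(f)\ne\emptyset$.

(a) A periodic orbit of period $2^jm$, with $m>1$ odd, is not $2^{j+1}$-decomposable. By Proposition \ref{step} there is a horseshoe of period $2^i$ for some $i\le j$. Corollary \ref{allper} gives $2^j\N\subset\Per(f)$.

(b) Let $\mu$ have period $2^{j+2}$. If $\mu$ is not $2^j$-decomposable, the same argument gives $2^j\in\Per(f)$. Otherwise apply Lemma \ref{onetwo} over $\Omega^{(2^j)}$ to the convex hulls of the supports of the blocks. The hulls over a given $\om$ are disjoint, so the resulting orbit has period $2^j$ or $2^{j+1}$ over $\Omega$.
\end{proof}

\subsection{Realization}
We use a twisted form of the classical doubling construction. Fixed points are removed by means of an unsolvable cohomological equation, in the spirit of \cite{OO}.

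Let $\Omega$ be aperiodic. Write a two-point extension as $\Omega_1=\Omega\times\{\pm1\}$, with the map $(\om,s)\mapsto(\theta\om,\sigma(\om)s)$. By the {\em continuous case} we mean that $\theta$ is a homeomorphism of a compact metric space and $\sigma$ is continuous.

\begin{lem}\label{cob}
There is a bounded measurable function $\varphi$ such that $z\circ\theta=\sigma z+\varphi$ has no measurable real solution $z$. In the continuous case, $\varphi$ can be chosen continuous.
\end{lem}
\begin{proof}
Let $L^0$ be the space of measurable functions with convergence in measure. The continuous operator $\Delta z=z\circ\theta-\sigma z$ on $L^0$ is injective: if $\Delta z=0$, then $sz(\om)$ is invariant on $\Omega_1$, hence constant, hence zero. Let $\mathcal B=L^\infty$, or $\mathcal B=C(\Omega)$ in the continuous case. If the lemma fails, the closed graph theorem shows that $\Delta^{-1}:\mathcal B\to L^0$ is continuous.

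Take a Rokhlin tower $B,\theta B,\dots,\theta^{2n}B$ of measure greater than $1/2$, and put $U=B$, $\beta=1_B$. In the continuous case, take instead $B$ compact, $U$ an open neighborhood of $B$ with $U,\dots,\theta^{2n}U$ disjoint, and $\beta:\Omega\to[0,1]$ continuous, supported in $U$ and equal to $1$ on $B$. Set
$$z_n(\theta^i\om)=\Big(1-\frac{|i-n|}{n}\Big)\beta(\om)\prod_{l<i}\sigma(\theta^l\om)\qquad(\om\in U,\ 0\le i\le2n),$$
and $z_n=0$ elsewhere. Then $\Delta z_n\in\mathcal B$ and $\|\Delta z_n\|\le1/n$. But for large $n$ we have $|z_n|\ge1/2$ on a set of measure at least $1/8$, a contradiction.
\end{proof}

\begin{lem}\label{double}
For $e\in\{1,2\}$ there is an operator $D_e$, taking random interval maps over $\Omega_1$ to random interval maps over $\Omega$, such that
$$\Per(D_eg)=\{e\}\cup2\Per(g).$$
It contracts the uniform distance by a factor $1/4$. In the continuous case it preserves joint continuity.
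\end{lem}
\begin{proof}
Work on $[-1,1]$, and let $\psi(y)=(3+y)/4$ map it onto $[1/2,1]$. Put $r=0$ if $e=1$, and $r=1/4$ if $e=2$. With $\varphi$ from Lemma \ref{cob} and $s=\pm1$, define $f=D_eg$ by
\begin{align*}
f_\om(s\psi(y))&=\sigma(\om)s\,\psi(g_{(\om,s)}(y)),&&-1\le y\le1,\\
f_\om(r\tanh z)&=r\tanh(\sigma(\om)z+\varphi(\om)),&&-\infty\le z\le\infty,\\
f_\om\big(s(r+(\tfrac12-r)u)\big)&=\sigma(\om)s\,\big(r+(|f_\om(s/2)|-r)\sqrt u\,\big),&&0<u<1.
\end{align*}
The assertions on distance and continuity are immediate.

The regions $|x|\le r$ and $|x|\ge1/2$ are invariant, and between them $|f_\om(x)|>|x|$. So every ergodic measure is carried by one of the two regions. On the outer region $F$ is conjugate to the skew product of $g$. Since $\Omega_1$ has only one invariant measure over $\PP$, this region contributes exactly $2\Per(g)$.

If $e=1$, the central region is a fixed point. If $e=2$, the points $\pm r$ form an orbit of period $2$. The interval $(-r,r)$ carries no ergodic measure, since the midpoints of the sets of medians of its conditional measures, in the coordinate $z$, would solve the equation of Lemma \ref{cob}.
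\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{B}]
By Theorem \ref{zim} there is a chain $\Omega=\Omega_0\leftarrow\Omega_1\leftarrow\cdots$ of two-point extensions. If $\theta$ is a homeomorphism and $\theta^2$ is ergodic, take $\Omega_j=\Omega\times\Z/2^j\Z$ with the map $(\om,i)\mapsto(\theta\om,i+1)$. These systems are ergodic because $-1$ is not an eigenvalue of $\theta$, and each step falls under the continuous case.

Put $e_j=1$ if $2^j\in S$, and $e_j=2$ otherwise. By (b), $2^je_j\in S$ whenever $S$ contains a power of $2$ greater than $2^j$. Let $D^j$ be the operator $D_{e_j}$ of the extension $\Omega_j\leftarrow\Omega_{j+1}$. For any random map $g$ over $\Omega_k$,
\begin{equation}\label{per}
\Per(D^0\cdots D^{k-1}g)=\{2^je_j:j<k\}\cup2^k\Per(g).
\end{equation}

Case 1. $S$ is a finite set of powers of $2$, with maximum $2^k$. Take $g$ constant, so that $\Per(g)=\{1\}$. Then the set \eqref{per} is $S$.

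Case 2. $S$ contains a number that is not a power of $2$. Let $k$ be least with $2^k\N\subset S$. By (a), all such numbers in $S$ lie in $2^k\N$. Take for $g$ a fixed map with two increasing branches onto $I$. It has a horseshoe of period $1$, so $\Per(g)=\N$ and the set \eqref{per} is $S$.

Case 3. $S$ is an infinite set of powers of $2$. Take $g$ constant. By the contraction property, $D^j\cdots D^{k-1}g$ converges uniformly as $k\to\infty$ to a random map $f^{[j]}$, and $f^{[j]}=D^jf^{[j+1]}$. Applying \eqref{per} to $f^{[k]}$ for every $k$ gives $\Per(f^{[0]})=\{2^je_j:j\ge0\}=S$.
\end{proof}

\begin{rem}
The chain in this proof may be any chain of two-point extensions. In Case 1 its last term is realized by a periodic orbit. In Case 3 its inverse limit is realized on the intersections of the nested outer intervals. So condition (3) of Theorem \ref{A} is sharp: every dyadic extension of an aperiodic base occurs for some map of zero entropy.
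\end{rem}

\section{Positive entropy maps}

\subsection{Horseshoes of large entropy}
Let $\mu$ be an ergodic measure with $h_\mu>0$, so that $\mu_\om$ is non-atomic. Let $\xi^p_\om$ be the division of $I$ into $p$ non-overlapping compact intervals of mass $1/p$, with cut points as far left as possible. These divisions define a partition $\xi^p$ of $\Omega\times I$ modulo $\mu$. The partitions $\xi^{2^j}$ increase, and together with $\Omega$ they generate.

\begin{lem}\label{growth}
Let $0<t<h_\mu$ and $N_n=\lceil e^{tn}\rceil$. There are $c,\delta\in(0,1)$ such that, for almost every $\om$ and all large $n$, more than $cN_n$ intervals $J\in\xi^{N_n}_\om$ satisfy $\mu_{\theta^n\om}(f^n_\om J)\ge\delta$.
\end{lem}
\begin{proof}
Choose $p$ with $h=h(\xi^p\,|\,\Omega)>t$. Put $c=(h-t)/(3\log p)$ and $\delta=c/(2p)$. Let $\alpha_n(\om)$ be the proportion of intervals with the stated property.

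Fix $i<n$. If $J$ lacks the property, then $f^i_\om J$ has mass less than $\delta$. It either lies in one element of $\xi^p_{\theta^i\om}$ or contains a cut point. The union of all intervals of mass less than $\delta$ that contain a cut point has mass at most $2p\delta=c$. By invariance, the intervals $J$ of the second kind have total mass at most $c$. Hence
$$H_{\mu_\om}\big((f^i_\om)^{-1}\xi^p_{\theta^i\om}\,\big|\,\xi^{N_n}_\om\big)\le(\alpha_n(\om)+c)\log p,$$
and therefore
$$H_{\mu_\om}\Big(\bigvee_{i<n}(f^i_\om)^{-1}\xi^p_{\theta^i\om}\Big)\le\log N_n+n(\alpha_n(\om)+c)\log p .$$
By \eqref{king}, $\liminf_n\alpha_n(\om)\ge2c$.
\end{proof}

The next result is a counterpart of Blokh's description of basic sets \cite{Bl}.

\begin{prop}\label{exact}
If $h_\mu>0$, then $\mu$ is $d$-decomposable for some $d$ such that, for the measure $\mu^{(d)}$, almost surely every interval of positive mass is full.
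\end{prop}
\begin{proof}
Let $\rho(\om,x)$ be the infimum of $m_\om(J)$ over interval neighborhoods $J$ of $x$. Since $f_\om$ is continuous and $m_\om(J)=m_{\theta\om}(f_\om J)$, we have $\rho\le\rho\circ F$. So $\rho$ is constant $\mu$-almost everywhere, and almost surely
\begin{equation}\label{rho}
\mu_\om(J)>0\quad\Longrightarrow\quad m_\om(J)\ge\rho .
\end{equation}

The points that lie, for infinitely many $n$, in an interval counted in Lemma \ref{growth} form a set of mass at least $c$. Almost every point is a limit of $\supp\mu_\om$ from both sides, so the elements of $\xi^{N_n}_\om$ containing it shrink to it. Hence $\rho\ge\delta>0$.

Call a compact interval $J$ {\em stable} at $\om$ if $\mu_\om(J)=m_\om(J)=\rho$.

{\bf Claim}: Stable intervals exist for almost every $\om$.

{\bf Proof of the Claim}. On the compact space of compact subintervals of $I$, the function $\mu_\om$ is continuous, and $m_\om$ is a supremum of continuous functions. So the minimum
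$$\kappa(\om)=\min_J\max\{m_\om(J)-\rho,\ \rho-\mu_\om(J)\}\ge0$$
is attained. Replacing $J$ by $f_\om J$ shows that $\kappa(\theta\om)\le\kappa(\om)$, so $\kappa$ is constant. For $\gamma>0$ there is $J$ with $\rho\le m_\om(J)<\rho+\gamma$. Its images show that $\kappa(\theta^n\om)\le\gamma$ for large $n$. Thus $\kappa=0$, and a minimizer is stable. This proves the Claim.

If $J$ is stable, so are its images, and $(f^n_\om)^{-1}(f^n_\om J)=J$ modulo $\mu_\om$. If two stable intervals $J,J'$ meet in positive mass, it follows from \eqref{rho} that
$$\mu_\om(J\cap J')=\lim_n\mu_{\theta^n\om}(f^n_\om J\cap f^n_\om J')\ge m_\om(J\cap J')\ge\rho .$$
So any two stable intervals are equal or disjoint modulo $\mu_\om$. Their union defines a forward invariant set of positive $\mu$-measure, which has full measure by ergodicity. Hence there are exactly $d=1/\rho$ classes of stable intervals. They carry the $d$ blocks of $\mu_\om$, and $f_\om$ permutes these blocks.

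Finally, suppose that $\mu_{\om,i}(J)>0$, and let $B$ be a stable interval carrying $\mu_{\om,i}$. The images of $J\cap B$ lie in those of $B$, and by \eqref{rho} their masses tend to $1/d$. So $J$ is full for $\mu^{(d)}$.
\end{proof}

We now obtain the random form of Misiurewicz's horseshoe theorem \cite{Mi}. Together with Proposition \ref{embed}, it proves Theorem \ref{C}.

\begin{thm}\label{big}
Let the base be aperiodic and $0\le t<h(f)$. Then $f$ has a $k$-horseshoe with $\PP(A)\log k>t$.
\end{thm}
\begin{proof}
Choose an ergodic measure $\mu$ and a number $t'$ with $t<t'<h_\mu$. Take $d$ from Proposition \ref{exact}. From now on, masses, cores and divisions refer to $\mu^{(d)}$, and $\theta'$ is the map of $\Omega^{(d)}$. Apply Lemma \ref{growth} to $\mu^{(d)}$ and $t'$ to get $c$, $\delta$ and $N_n$. Put $\eps=c/4$.

Fix $p>2/\delta$. Every interval of mass at least $\delta$ contains one of the $p$ elements of $\xi^p_{\om'}$, and these are full. So there is a finite measurable time $M(\om')$ from which on the images of all intervals of mass at least $\delta$ have mass greater than $1-\eps$.

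Let $G_n$ be the set of $\om$ such that every $\om'$ over $\om$ satisfies both the conclusion of Lemma \ref{growth} at time $n$ and the inequality $M(\theta'^n\om')\le\sqrt n$. Then $\PP(G_n)\to1$. At most $2\eps N_n+2$ elements of $\xi^{N_n}_{\om'}$ fail to lie in $K^\eps_{\om'}$. Hence, for large $n$, Lemma \ref{build} applies to $G_n$ with
$$k_n=\lfloor cN_n/5\rfloor,\qquad\ell_n=n+\lceil\sqrt n\,\rceil,\qquad\gamma=1/n .$$
The resulting horseshoes satisfy
\[\PP(A)\log k_n\ge\frac{\PP(G_n)-1/n}{\ell_n}\log k_n\longrightarrow t'.\qedhere\]
\end{proof}

\subsection{Triangular maps}

\begin{proof}[Proof of Theorem \ref{D}]
Let $T_j$ be the factor of $T$ on the first $j$ coordinates, with $T_0$ the one-point system. Let $\nu$ be an ergodic measure of $T_{j-1}$ and $\Omega$ its natural extension. The $j$-th coordinate of $T$ defines a random interval map $f$ over $\Omega$. Its ergodic measures $\mu$ correspond to the ergodic measures of $T_j$ over $\nu$. Corresponding measures have the same natural extension, hence the same eigenvalues, and by the Abramov--Rokhlin formula their entropy is $h_\nu(T_{j-1})+h_\mu$.

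(1)$\Rightarrow$(2). All these random maps have zero entropy by Theorem \ref{vp}. Apply Theorem \ref{A} for $j=1,\dots,n$. At each stage the system obtained is invertible, so it is its own natural extension.

(2)$\Rightarrow$(3). If $\lambda$ is an eigenvalue of a two-point extension, the product of an eigenfunction over the fibre shows that $\lambda^2$ is an eigenvalue of the base. An eigenfunction of an inverse limit has a nonzero conditional expectation on some stage, so its eigenvalue occurs there. By induction, every eigenvalue is a root of unity whose order is a power of $2$.

For (3)$\Rightarrow$(1) and the last assertion, let $0\le t<h_{top}(T)$. Let $j$ be least with $h_{top}(T_j)>t$. Take an ergodic measure of $T_j$ with entropy greater than $t$, and let $\nu$ be its projection to $I^{j-1}$. Then $s=t-h_\nu(T_{j-1})$ satisfies $0\le s<h(f)$. We find an ergodic measure of $f$ with $h_\mu=s$, and one with the eigenvalue $e^{2\pi i/3}$.

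Case 1. $\Omega$ is aperiodic. Take $\Omega'$ from Theorem \ref{C}, applied with $s$. Realize the product of $\Omega'$ with a Bernoulli shift of entropy $s$, or $\Omega'$ itself if $s=0$. Realize also an ergodic component of the product of $\Omega'$ with a cycle of length three.

Case 2. $\Omega$ has $q$ points. The interval map $f^q_\om$ has entropy greater than $qs$. By Misiurewicz's horseshoe theorem it has an ergodic measure of entropy $qs$. It also has a period that is not a power of $2$, and hence, by Sharkovsky's theorem, a period divisible by $3$.

In both cases, lift the two measures of $T_j$ successively to $I^{j+1},\dots,I^n$, using the periodic orbits given by Lemma \ref{onetwo}. This keeps the entropy and the eigenvalue.
\end{proof}

\section{Null measures for graph maps}

Rotations show that conditions (2) and (3) of Theorem \ref{A} can fail at zero entropy on the circle. Condition (4) holds on every graph. When $\Omega$ is a point, this is the known fact that ergodic measures of zero entropy graph maps have discrete spectrum (see \cite{LOZ}).

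\begin{thm}
A random continuous map $f$ of a finite connected graph $X$ has zero entropy if and only if all of its ergodic measures are null.
\end{thm}
\begin{proof}
One direction follows from Theorem \ref{vp}. Let $h(f)=0$ and let $\mu$ be ergodic. Periodic orbits are null, so assume that $\mu_\om$ is non-atomic. Define $m_\om$ for connected sets, and the constant $\rho$ using connected neighborhoods, as in Proposition \ref{exact}. Then \eqref{rho} holds for arcs.

Let $X$ have $E$ edges, none of them a loop. Let $\xi^p_\om$ cut each edge into $p$ arcs of equal mass, with cut points as in section 6, or into arcs of equal length if the edge has no mass.

Suppose that $\rho>0$, and take $p>20E/\rho$. A connected set meets each edge in at most two intervals. If its mass exceeds $\rho/2$, one of these has mass greater than $5/p$. So the set contains two disjoint elements of $\xi^p_\om$ of positive mass. Choose $\ell$, $\gamma>0$ and a set $B$ of positive measure such that, for $\om\in B$, disjoint elements of $\xi^p_\om$ are more than $\gamma$ apart, and the $\ell$-th image of each element of positive mass has mass greater than $\rho/2$.

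Almost every $\om$ visits $B$ at times $n_1<n_2<\cdots$ with gaps at least $\ell$ and lower density at least $\PP(B)/\ell$. The image of $X$ at time $n_1$ contains two separated arcs as above. The image of each of them at time $n_2$ contains two more, and so on. Thus $s_n(\om,\gamma)\ge2^{\#\{i:\,n_i<n\}}$, and Fatou's lemma gives $h(f)>0$. This contradiction shows that $\rho=0$.

Fix $p$ and $\delta>0$. Since $\rho=0$, a sufficiently fine finite partition $\eta$ of $X$ into connected sets satisfies
$$\mu\{(\om,x):\ m_\om(\eta(x))\ge\delta\}<\delta .$$
If $J\in\eta$ and $m_\om(J)<\delta$, then for every $t$ the set $f^t_\om J$ either lies in one element of $\xi^p_{\theta^t\om}$, or has mass less than $\delta$ and contains an endpoint of an element. The union of all connected sets of the latter kind has mass at most $2\delta$ in each of the $Ep$ elements. Therefore
$$H_\mu(F^{-t}\xi^p\,|\,\eta\vee\Omega)\le(2Ep+1)\,\delta\log(Ep)\qquad\text{for all }t\ge0 .$$
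By Lemma \ref{nullcrit}, applied to the partitions $\xi^{2^j}$, the measure $\mu$ is null.
\end{proof}

\end{document}
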